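\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}^2}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title[A short proof of the Olsen--Saksman theorem]
{A short proof of the Olsen--Saksman theorem, with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olsen and Saksman proved that the real part of a function in the Hardy space
of the half-plane $\Re s>1/2$ can be matched, on any boundary interval of
length $\ell$, by the real part of a Dirichlet series with square-summable
coefficients. They placed the best constant in the norm estimate between
$\ell^{0.36\ell}$ and $\ell^{1.33\ell}$ for large $\ell$. We give a short,
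self-contained proof of their theorem, including its quantitative parts.
The proof shows that the best constant is $\ell^{(1+o(1))\ell}$.
\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$. Let $\HH$ be the space of Dirichlet series
$F(s)=\sum_{n\ge1}a_nn^{-s}$ with $\|F\|^2=\sum|a_n|^2<\infty$. Let $H^2$ be
the space of holomorphic functions in $\sigma>1/2$ with
\[
 \|f\|^2=\sup_{\sigma>1/2}\int_\R|f(\sigma+it)|^2\,dt<\infty .
\]
For a bounded open interval $I$, put
$\C_I=\C\setminus\{\frac12+it:t\notin I\}$. We say that $F\in\HH$
\emph{matches} $f\in H^2$ on $I$ if $\phi=f-F$ extends holomorphically to
$\C_I$ and $\Re\phi(\frac12+it)=0$ for $t\in I$.

\begin{theorem}
Let $I$ have length $\ell$. Every $f\in H^2$ is matched on $I$ by some
$F\in\HH$, and there is a unique such $F$ of minimal norm. For this $F$ put
$\phi=f-F$, and let $v(t)=\Re f(\frac12+it)$ for $t\in I$. There are finite
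positive constants, independent of $f$, such that
\[
 c_I\|v\|_{L^2(I)}^2\le\|F\|^2\le C_I\|f\|^2
 \qquad\text{and}\qquad
 \|F\|^2\le C_I^*\|v\|_{L^2(I)}^2 .
\]
The best constants satisfy $C_I^*=2C_I$, and the following hold.
\begin{enumerate}
\item[(a)] If $s$ is at distance at least $r>0$ from $\C\setminus\C_I$, then
\[
 |\phi(s)|\le\bigl(1+\sqrt{C_I}\bigr)\bigl(1+2/\sqrt r\bigr)\|f\|.
\]
\item[(b)] There are absolute constants $a,b>0$ such that
\[
 (a\ell)^\ell\le C_I\le\bigl(b\ell\log(2\ell)\bigr)^\ell\qquad(\ell\ge1).
\]
\item[(c)] $1/(\ell+9)\le c_I\le1/\ell$.
\item[(d)] As $\ell\to0$, both $c_I$ and $C_I^*$ tend to $1/\pi$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Functions in $\HH$ have locally square-integrable boundary values, by
Montgomery \cite[p.~140]{Mo} and Hedenmalm, Lindqvist and Seip \cite{HLS}.
The theorem above, with weaker bounds, is the main result of Olsen and
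Saksman \cite[Theorem~1]{OS}. In place of (a) they bound $\phi$ on bounded
sets away from $\C\setminus\C_I$. In (c) they have $14$ in place of $9$. In
(d) they state that the limit points lie in $[1/\pi,2/\pi]$. In place of (b)
they prove, for $\ell>1$ and $\varepsilon>0$,
\begin{equation}\label{old}
 \ell^{(1-\varepsilon)\frac{\log\pi}{\pi}\ell}\lesssim_\varepsilon C_I
 \lesssim_\varepsilon\ell^{(1+\varepsilon)\frac{6\log2}{\pi}\ell}.
\end{equation}
Since $\frac{\log\pi}{\pi}=0.36\ldots$ and $\frac{6\log2}{\pi}=1.32\ldots$,
part (b) improves both sides of \eqref{old}.

In \cite{OS}, existence comes from semi-Fredholm theory and a zero-density
theorem for entire functions. The upper bound in \eqref{old} is the hard
part. It needs a separate construction of a sampling sequence, Kadec's
$1/4$-theorem, Avdonin's estimates for canonical products, and the
Boas--Bernstein interpolation formula. The bound for $c_I$ uses the
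Montgomery--Vaughan inequality.

Olsen \cite{Ol} later extended the analytic continuation statement to
weighted spaces using sampling theory, and Seip \cite{Se} obtained it by an
iteration involving $\bar\partial$-equations. These results do not include
\eqref{old}. We know of no other proof of \eqref{old}, and of no earlier
improvement of it.

\subsection*{What is new}
The main contribution is the proof, which uses none of the tools just listed.
As in \cite{OS}, the problem is to bound a band-limited function by its
values at the points $\log n$. Far from the origin these points are dense,
and a sum can be compared with an integral. We remove the region near the
origin with a band-limited cutoff, and an orthogonality relation shows that
enough of the function survives. This one argument
(Proposition~\ref{lower}) gives both existence and the upper bound in (b).
The same comparison of sum and integral gives (c) and (d). The asymptotic
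formula $\log C_I\sim\ell\log\ell$ contained in (b) also appears to be new.

\subsection*{Two corrections}
The last two displays of Theorem~1 in the arXiv version of \cite{OS} need
small corrections. First, the range $[1/\pi,2/\pi]$ stated for $C_I$ is
correct for $C_I^*$, which is the constant estimated in the proof there. For
$C_I$ itself, (d) shows that the limit is $1/(2\pi)$. Second,
``$|I|\to\infty$'' in the last display should read ``$|I|\to0$''. With these
corrections, our theorem contains every assertion of \cite[Theorem~1]{OS}.

\subsection*{Standard facts}
Besides Plancherel's theorem, we use Weyl's lemma (a locally integrable weak
solution of $\bar\partial\phi=0$ is holomorphic) and the two Paley--Wiener
theorems \cite[Chapter~19]{Ru}:
\begin{enumerate}
\item[(P1)] The Hardy space $H^2_+$ of the upper half-plane consists of the
functions $\int_0^\infty u(t)e^{itz}\,dt$ with $u\in L^2(0,\infty)$. Hence,
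by Plancherel's theorem, its elements converge in $L^2(\R)$ to their boundary
values, and $\int_\R UV=0$ for all $U,V\in H^2_+$.
\item[(P2)] An entire function of exponential type at most $T$ that is
square-integrable on $\R$ is the Fourier transform of a function in
$L^2(-T,T)$.
\end{enumerate}

\section{Two inequalities}

Let $X_T$ be the real Hilbert space of \emph{real-valued} functions in
$L^2(\R)$ that vanish outside $(-T,T)$. For $g\in X_T$ put
$\hat g(z)=\int g(t)e^{-itz}\,dt$. On the real line
$\hat g(-\xi)=\overline{\hat g(\xi)}$, so $|\hat g|$ and $|\hat g'|$ are
even. By Plancherel and Cauchy--Schwarz,
\begin{equation}\label{basic}
 \int_0^\infty|\hat g|^2=\pi\|g\|^2,\qquad
 \int_0^\infty|\hat g'|^2\le\pi T^2\|g\|^2,\qquad
 \sup_\R|\hat g|^2\le2T\|g\|^2 .
\end{equation}
Define
\[
 Q_N(g)=\sum_{n\ge N}\frac{|\hat g(\log n)|^2}{n},\qquad Q=Q_1 .
\]
Let $A_T$ and $B_T$ be the infimum and the supremum of $Q$ on the unit sphere
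of $X_T$. We shall see in Section~\ref{final} that $C_I^*=1/A_T$ and
$c_I=1/B_T$ when $\ell=2T$.

The first lemma is partial summation. Similar comparisons appear in
\cite[Section~7]{OS} and \cite[Lemma~1]{Se}.

\begin{lemma}\label{sum}
Let $N\ge2$ be an integer and put $\lambda_N=\log N-\frac1{2N}>0$. For
$g\in X_T$,
\[
 \Bigl|Q_N(g)-\int_{\lambda_N}^\infty|\hat g|^2\Bigr|
 \le\frac TN\int_0^\infty|\hat g|^2 .
\]
\end{lemma}

\begin{proof}
For $\xi\ge\lambda_N$ put
\[
 \Delta(\xi)=\sum_{N\le n\le e^\xi}\frac1n-(\xi-\lambda_N).
\]
The sum is empty for $\xi<\log N$. Otherwise it lies between $\xi-\log N$ and
$\xi-\log N+1/N$. Hence $|\Delta|\le1/(2N)$ and $\Delta(\lambda_N)=0$.

Let $H=|\hat g|^2$, which tends to $0$ at infinity. The difference to be
estimated is
$\int_{\lambda_N}^\infty H\,d\Delta=-\int_{\lambda_N}^\infty\Delta H'$.
Since $|H'|\le2|\hat g||\hat g'|$, Cauchy--Schwarz and \eqref{basic} give
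$\int_0^\infty|H'|\le2T\int_0^\infty H$.
\end{proof}

The second lemma limits how well $\hat g$ can be concentrated near the
origin. Its exponential rate is classical, and is optimal by a theorem of
Fuchs \cite{Fu} on prolate spheroidal wave functions. We give a direct proof.

\begin{lemma}\label{tail}
For $g\in X_T$ and $L>0$,
\[
 \int_L^\infty|\hat g|^2\ge\frac\pi2\,e^{-2TL}\|g\|^2 .
\]
\end{lemma}

\begin{proof}
In the closed upper half-plane let $\omega(z)=\sqrt{z-L}\,\sqrt{z+L}$, with
both roots in the first quadrant. The function $\omega(z)-z$ is continuous
there and tends to $0$ at infinity, so it is bounded. By (P1), the two
functions $e^{iTz}\hat g(\pm z)$ belong to $H^2_+$. Hence so do
$e^{iT\omega(z)}\hat g(\pm z)$, and their product has integral zero:
\[
 \int_\R|\hat g(\xi)|^2e^{2iT\omega(\xi)}\,d\xi=0 .
\]
For $|\xi|\ge L$ the exponential has modulus $1$. For $|\xi|<L$ it equals
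$e^{-2T\sqrt{L^2-\xi^2}}$, which is real and at least $e^{-2TL}$. Therefore
$\int_0^L|\hat g|^2\le e^{2TL}\int_L^\infty|\hat g|^2$. Add
$\int_L^\infty|\hat g|^2$ to both sides and use \eqref{basic}.
\end{proof}

\section{Estimates for $A_T$ and $B_T$}

\begin{proposition}\label{lower}
For every $T>0$ and every integer $m\ge\max(T,2)$,
\begin{equation}\label{main}
 A_T\ge\frac\pi8\,(330m)^{-2T}-\frac\pi2\,4^{-m}.
\end{equation}
Consequently $A_T>0$ for all $T>0$, and as $T\to\infty$,
\[
 \log(1/A_T)\le2T\log(T\log T)+O(T).
\]
\end{proposition}

\begin{proof}
Let $p(x)=c\,(\sin x/x)^{2m}$, with $c$ chosen so that $\int_\R p=1$. Since
$(\sin x/x)^2\ge1/2$ on $[-1,1]$, we have $c\le2^{m-1}$. Thus
\[
 \int_{|x|>2}p\le2^m\int_2^\infty x^{-2m}\,dx=\frac{2^{1-m}}{2m-1}\le2^{-m}.
\]
Put $N=6m$ and $\lambda=\lambda_N$, and define the cutoff
$\chi=1-p*\one_{[-\lambda-2,\lambda+2]}$. Then $0\le\chi\le1$, and the last
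estimate gives
\[
 \chi\le2^{-m}\ \text{ on }[0,\lambda],\qquad
 \chi^2\ge(1-2^{-m})^2\ge\tfrac12\ \text{ on }[\lambda+4,\infty).
\]
The inverse Fourier transform of $p$ is a multiple of the $2m$-fold
convolution of $\one_{[-1,1]}$. Since $1-\chi$ is real and even, it follows
that $1-\chi=\hat k$ for some $k\in X_{2m}$.

Let $g\in X_T$ have norm $1$, and put $h=g-k*g$. Then $\hat h=\chi\hat g$
and $h\in X_{3m}$. Apply Lemma~\ref{sum} to $h$, noting that $3m/N=1/2$, and
then Lemma~\ref{tail} to $g$:
\begin{align*}
 Q(g)\ge Q_N(h)
 &\ge\frac12\int_\lambda^\infty|\hat h|^2-\frac12\int_0^\lambda|\hat h|^2\\
 &\ge\frac14\int_{\lambda+4}^\infty|\hat g|^2-\frac\pi2\,4^{-m}
 \ \ge\ \frac\pi8\,e^{-2T(\lambda+4)}-\frac\pi2\,4^{-m}.
\end{align*}
Since $e^{\lambda+4}\le6e^4m<330m$, this proves \eqref{main}.

For fixed $T$, the right side of \eqref{main} is positive when $m$ is large.
For large $T$ take $m=\lceil2T\log T\rceil$. The first term is then
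$\exp(-2T\log(T\log T)+O(T))$. The second is $O(\exp(-(2\log4)T\log T))$,
which is negligible in comparison because $\log4>1$.
\end{proof}

The next example shows that the leading term $2T\log T$ is correct. As in
\cite[Section~5]{OS}, a trigonometric product supplies zeros at the first
points $\log n$. We spend only $O(T/\log T)$ of the available exponential
type on these zeros. The rest goes to $\cos(\tau\sqrt{z^2-L^2})$, the
classical Akhiezer--Levin extremal function for the line with a gap.

\begin{proposition}\label{example}
As $T\to\infty$, $\log(1/A_T)\ge2T\log T-O(T)$.
\end{proposition}

\begin{proof}
Put $L=\log T$ and
\[
 \tau=T-2-\sum_{2\le n\le T}\frac{\pi}{2\log n}=T-O(T/\log T),
\]
which is positive for large $T$. The function
\[
 G(z)=i\,\frac{\sin^2z}{z}\,\cos\bigl(\tau\sqrt{z^2-L^2}\bigr)
 \prod_{2\le n\le T}\cos\frac{\pi z}{2\log n}
\]
is entire of exponential type at most $T$. For real $\xi$ we have
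$G(-\xi)=\overline{G(\xi)}$, and $|G(\xi)|\le1/|\xi|$ if $|\xi|\ge L$. By
(P2), $G=\hat g$ for some $g\in X_T$. Since $G(\log n)=0$ for $1\le n\le T$,
\begin{equation}\label{series}
 Q(g)\le\sum_{n\ge2}\frac1{n\log^2n}
 \le\frac1{2\log^22}+\frac1{\log2}<\frac52 .
\end{equation}
On the other hand,
\[
 \tfrac12e^{\tau L}\le\cosh(\tau L)=|G'(0)|
 =\Bigl|\int_{-T}^Ttg(t)\,dt\Bigr|\le T^{3/2}\|g\| .
\]
Hence $A_T\le10\,T^3e^{-2\tau L}=\exp(-2T\log T+O(T))$.
\end{proof}

\begin{proposition}\label{upper}
For all $T>0$ we have $2T\le B_T\le2T+9$. As $T\to0$, both $A_T$ and $B_T$
tend to $\pi$.
\end{proposition}

\begin{proof}
Lemma~\ref{sum} with $N=2$, together with \eqref{basic}, gives
\begin{equation}\label{Q2}
 \bigl(\pi-2\lambda_2T-\tfrac\pi2T\bigr)\|g\|^2\le Q_2(g)
 \le\bigl(\pi+\tfrac\pi2T\bigr)\|g\|^2 .
\end{equation}
Also $0\le Q(g)-Q_2(g)=|\hat g(0)|^2\le2T\|g\|^2$. This proves the two
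limits. It also gives $B_T\le2T+\pi+\frac\pi2T$, which is less than $2T+9$
when $T\le3$.

Let $u=(2T)^{-1/2}\one_{(-T,T)}$. Then $\|u\|=1$ and $|\hat u(0)|^2=2T$, so
$B_T\ge2T$. Moreover $|\hat u(\xi)|^2\le2/(T\xi^2)$, so the bound for the
series in \eqref{series} gives $Q_2(u)\le5/T$.

Write $g\in X_T$ as $\alpha u+h$ with $h\perp u$, so that $\hat h(0)=0$.
Using $|x+y|^2\le5|x|^2+\frac54|y|^2$ and \eqref{Q2}, we get
\[
 Q(g)=2T\alpha^2+Q_2(\alpha u+h)
 \le\Bigl(2T+\frac{25}T\Bigr)\alpha^2
 +\Bigl(\frac{5\pi}8T+\frac{5\pi}4\Bigr)\|h\|^2 .
\]
Since $5\pi/8<2$, this is at most $(2T+9)\|g\|^2$ when $T\ge3$.
\end{proof}

\section{Proof of the theorem}\label{final}

What remains is duality and reflection, as in \cite{OS}. Vertical
translations are isometries of $\HH$ and $H^2$, so we may take $I=(-T,T)$
with $\ell=2T$. We regard $v$ as an element of $X_T$.

\subsection*{Boundary values}
Regard $\HH$ as a real Hilbert space, with inner product
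$\Re\sum a_n\overline{b_n}$. Define $S:X_T\to\HH$ by
\[
 (Sg)(s)=\sum_{n\ge1}\frac{\overline{\hat g(\log n)}}{\sqrt n}\,n^{-s}.
\]
Then $\|Sg\|^2=Q(g)$. By Propositions~\ref{upper} and~\ref{lower}, $S$ is
bounded and $S^*S$ is invertible. The least and greatest points of the
spectrum of $S^*S$ are $A_T$ and $B_T$.

For $F\in\HH$ and $\delta>0$, termwise integration gives
\[
 \int_Ig(t)\,\Re F(\tfrac12+\delta+it)\,dt
 =\langle Sg,F(\cdot+\delta)\rangle\qquad(g\in X_T).
\]
So $\Re F(\frac12+\delta+it)$, as a function on $I$, is
$S^*[F(\cdot+\delta)]$. It therefore converges to $S^*F$ in $L^2(I)$ as
$\delta\to0$. Applying this to $iF$ shows that the imaginary part also
converges in $L^2(I)$.

\subsection*{Reflection}
We claim that $F$ matches $f$ on $I$ if and only if $S^*F=v$. Let $\phi=f-F$.
As $\delta\to0$, the function $\phi(\frac12+\delta+it)$ has a limit in
$L^2(I)$ whose real part is $v-S^*F$. So the condition is necessary.

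Conversely, suppose that this limit is purely imaginary. Define
$\phi(s)=-\overline{\phi(1-\bar s)}$ for $\sigma<1/2$. Then $\phi$ has the
same $L^2(I)$ limit from both sides of the line. For $\sigma>1/2$,
Cauchy--Schwarz (with (P1) for $f$) gives
\[
 |f(s)|^2\le\frac{\|f\|^2}{2\pi(2\sigma-1)},\qquad
 |F(s)|^2\le\Bigl(1+\frac1{2\sigma-1}\Bigr)\|F\|^2 .
\]
Hence
\begin{equation}\label{point}
 |\phi(s)|\le(\|f\|+\|F\|)\bigl(1+|2\sigma-1|^{-1/2}\bigr)
 \qquad(\sigma\ne\tfrac12),
\end{equation}
and $\phi$ is locally integrable in the plane. For
$\psi\in C_c^\infty(\C_I)$, Green's formula gives
\[
 \iint_{|\sigma-\frac12|>\delta}\phi\,\bar\partial\psi\,d\sigma\,dt
 =\frac12\int_I\bigl[(\phi\psi)(\tfrac12-\delta+it)
 -(\phi\psi)(\tfrac12+\delta+it)\bigr]\,dt ,
\]
which tends to $0$ with $\delta$. By Weyl's lemma, $\phi$ extends
holomorphically to $\C_I$. Its values on $\frac12+iI$ agree with the $L^2$
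limit, so they are purely imaginary. This proves the claim.

\subsection*{The minimal solution and the best constants}
The function $F=S(S^*S)^{-1}v$ solves $S^*F=v$. It lies in the range of $S$,
so it is orthogonal to $\ker S^*$. It is therefore the unique solution of
minimal norm. Since $\|F\|^2=\langle(S^*S)^{-1}v,v\rangle$, the infimum and
supremum of $\|F\|^2/\|v\|^2$ over nonzero $v\in X_T$ are $1/B_T$ and $1/A_T$.

By (P1), $\int_\R f(\frac12+it)^2\,dt=0$. Taking real parts, we get
\[
 \|f\|^2=2\int_\R\bigl(\Re f(\tfrac12+it)\bigr)^2dt\ge2\|v\|^2 .
\]
Every $v\in X_T$ arises from an $f$ for which equality holds. Indeed,
\[
 f(s)=\frac1\pi\int_0^\infty\hat v(-\xi)\,e^{-(s-1/2)\xi}\,d\xi
\]
belongs to $H^2$ and has real part $v$ on the whole boundary line, by Fourier
inversion. It follows that
\[
 c_I=\frac1{B_T},\qquad C_I^*=\frac1{A_T},\qquad C_I=\frac1{2A_T}.
\]

Parts (c) and (d) are now Proposition~\ref{upper}. For $\ell$ larger than some
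absolute constant $\ell_0$, part (b) follows from Propositions~\ref{lower}
and~\ref{example}. Since $A_T$ is positive, finite and nonincreasing in $T$,
the range $1\le\ell\le\ell_0$ is covered by decreasing $a$ and increasing $b$.

Finally, let $s$ be as in (a). Then $\phi(s)$ is the mean of $\phi$ over the
disc of radius $r$ centred at $s$. The mean of $|2\sigma-1|^{-1/2}$ over any
disc of radius $r$ is at most
\[
 \frac{2r}{\pi r^2}\int_{-r}^r\frac{dx}{\sqrt{2|x|}}
 =\frac{4\sqrt2}{\pi\sqrt r}<\frac2{\sqrt r}.
\]
So (a) follows from \eqref{point} and $\|F\|\le\sqrt{C_I}\,\|f\|$. \qed

\end{document}
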